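\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\repname}{}
\newtheorem*{repinner}{\repname}
\newenvironment{rep}[2]{\renewcommand{\repname}{#1 \ref{#2}}\begin{repinner}}{\end{repinner}}
\theoremstyle{remark}
\newtheorem*{problem}{Problem}

\newcommand{\size}[1]{\left\Vert#1\right\Vert}
\newcommand{\ceil}[1]{\left\lceil#1\right\rceil}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}

\title{Coloring graphs with half-dense neighborhoods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ have maximum degree $\Delta$ and clique number at most $\Delta-2k$. We prove that $G$ is $(\Delta-k)$-colorable if every neighborhood induces a subgraph of average degree at least $\frac12\Delta+11(k+1)$, and also if every vertex lies in a clique on more than $\frac12\Delta+k+1$ vertices. Rabern's versions of these results have coefficients $\frac{6k^2}{6k^2+1}$ and $\frac{2k}{2k+1}$ where we have $\frac12$. In the second result, ``more than'' cannot be weakened to ``at least'' for any $k$. We also show that average degree $\frac78\Delta$ suffices for all $k$, apart from one family of exceptions, which we determine. In particular, Reed's conjecture holds for all graphs with neighborhoods this dense. None of the proofs assumes that $\Delta$ is large.
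\end{abstract}

\section{Introduction}
Write $d(G)$ for the average degree of a graph $G$, and $G_v$ for the subgraph induced on the neighbors of a vertex $v$. Reed's conjecture \cite{reed} is the bound
\[\chi\le\ceil{\frac{\Delta+1+\omega}{2}}.\]
Without the round-up, this bound says that $\omega\le\Delta-2k$ implies $\chi\le\Delta-k$. Rabern proved the implication for graphs that are dense around every vertex.

\begin{thm}[Rabern \cite{rabern}]\label{Old}
Let $k\ge1$ and let $G$ have maximum degree $\Delta$ and $\omega(G)\le\Delta-2k$. Then $G$ is $(\Delta-k)$-colorable if $d(G_v)\ge\frac{6k^2}{6k^2+1}\Delta+k+6$ for every vertex $v$, or if every vertex is in a clique on $\frac{2k}{2k+1}\Delta+2k+1$ vertices.
\end{thm}

Both coefficients tend to $1$, and the two hypotheses can hold only when $\Delta>6k^3$ and $\Delta>8k^2$ respectively. Rabern asked whether the $6k^2$ in the first coefficient can be made linear in $k$. We show that the coefficient can be taken to be $\frac12$.

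\begin{rep}{Theorem}{Half}
Let $k\ge0$ and let $G$ have maximum degree $\Delta$ and $\omega(G)\le\Delta-2k$. If $d(G_v)\ge\frac12\Delta+11(k+1)$ for every vertex $v$, then $G$ is $(\Delta-k)$-colorable.
\end{rep}

We deduce this from a statement about cliques. Together the two results contain Theorem \ref{Old}.

\begin{rep}{Theorem}{Clique}
Let $k\ge0$ and let $G$ have maximum degree at most $\Delta$ and $\omega(G)\le\Delta-2k$. If every vertex is in a clique on more than $\frac12\Delta+k+1$ vertices, then $G$ is $(\Delta-k)$-colorable.
\end{rep}

\begin{rep}{Corollary}{TwoThirds}
A graph in which every vertex is in a clique on more than $\frac23(\Delta+1)$ vertices satisfies $\chi\le\frac12(\Delta+1+\omega)$.
\end{rep}

Both strict inequalities are needed, for every $k$. Following Catlin \cite{catlin}, replace each vertex of $C_5$ by $K_{2k+1}$. The resulting graph has $\Delta=6k+2$ and $\omega=4k+2$, and every vertex is in a clique on $\frac12\Delta+k+1=\frac23(\Delta+1)$ vertices. It has $10k+5$ vertices and independence number two, so $\chi\ge5k+3>\Delta-k$.

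Theorem \ref{Half} is vacuous when $k\ge\Delta/22$. The next result covers every $k$.

\begin{rep}{Theorem}{AllK}
Let $k\ge0$ and let $G$ have maximum degree $\Delta$ and $\omega(G)\le\Delta-2k$. Suppose $d(G_v)\ge\frac78\Delta$ for every vertex $v$. Then $G$ is $(\Delta-k)$-colorable if and only if no component of $G$ has both $2(\Delta-k)+1$ vertices and independence number at most two.
\end{rep}

\begin{rep}{Corollary}{ReedCor}
Reed's conjecture holds for every graph $G$ with $d(G_v)\ge\frac78\Delta(G)$ for each vertex $v$.
\end{rep}

The exceptional components occur only for $\Delta\le6k+2$, but no constant below $1$ in place of $\frac78$ excludes them (Theorem \ref{Dependence}).

We compare these results with what is known without a density hypothesis. Reed \cite{reed} proved that $\omega\le\Delta-2k$ implies $\chi\le\Delta-k$ when $\Delta$ is sufficiently large and $\omega\ge(1-\frac{1}{7\cdot10^7})\Delta$. For $k=1$ and $\Delta\ge9$ the implication follows from the Borodin--Kostochka conjecture, recently proved by Wang \cite{wang} and by B.~Rabern and Vlessis \cite{rv}; so our results are of interest for $k\ge2$. The bound $\chi\le\ceil{(1-\epsilon)(\Delta+1)+\epsilon\omega}$ was proved with $\epsilon=0.119$ for large $\Delta$ by Hurley, de Joannis de Verclos and Kang \cite{hjk}, and with $\epsilon=\frac14$ for all graphs by Murff and Arsiwalla \cite{ma}. The latter paper also gives $\chi\le\ceil{\frac23(\Delta+\ceil{\omega/2})}$ when $\omega\ge\frac56(\Delta+1)$. To reach $\Delta-k$ colors, these last two bounds need $\omega$ to be at most about $\Delta-4k$ and $\Delta-3k$ respectively. We reach Reed's $\Delta-2k$, but we have not been able to remove the density hypothesis; see the problem at the end of Section \ref{AllKSection}.

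Throughout, $k$ and $\Delta$ are integers, and from Section \ref{CliqueSection} on we put
\[q=\Delta-k,\qquad \kappa=k+1,\qquad p=\Delta+1.\]
We write $\size{G}$ for the number of edges of $G$. A \emph{pair} is a set of two nonadjacent vertices and an \emph{antimatching} is a set of disjoint pairs. A vertex is \emph{joined} to a set if it is adjacent to all of it. We often use the following greedy rule: in a partial $q$-coloring, an uncolored vertex can be colored if it has $\kappa$ uncolored neighbors, or if it is joined to $\kappa$ disjoint monochromatic pairs. In either case it sees at most $\Delta-\kappa=q-1$ colors.

\section{The recoloring lemma}
When a graph is partitioned into cliques, call a neighbor of $v$ \emph{external} if it is not in the clique containing $v$. Haxell \cite{haxellstrong} and Aharoni, Berger and Ziv \cite{abz} color such graphs by replacing one color class with an independent transversal, and the same exchange drives \cite{rabern}. We combine it with Haxell's alternating tree argument \cite{haxellmatch} and make two changes. We first clear the chosen color from the vertices of large degree. We then count a vertex of that color as an obstacle only for those neighbors with which it cannot trade colors.

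\begin{lem}\label{Key}
Let $q\ge1$ and $e\ge0$. Let $V(H)$ be partitioned into cliques $K_1,\ldots,K_r$ of at most $q$ vertices each. Suppose there are sets $S_i\subseteq K_i$ such that for each $i$:
\begin{enumerate}
\item[(a)] every $v\in S_i$ has at most $e$ external neighbors and satisfies $|S_i|\ge e+2(d_H(v)+1-q)$;
\item[(b)] $K_i-S_i$ can be ordered so that, for each of its vertices, the number of external neighbors plus the number of predecessors is at most $q-2$.
\end{enumerate}
Then $H$ is $q$-colorable.
\end{lem}
\begin{proof}
Suppose not, and take a partial $q$-coloring with as many colored vertices as possible. Say $K_1$ has an uncolored vertex, and let $c$ be a color not used on $K_1$. Let $b_i$ be the number of colored vertices in $K_i$, increased by one for $i=1$. Call a partial coloring \emph{admissible} if $c$ is used only on $\bigcup S_i$, and each $K_i$ either has $b_i$ colored vertices or is \emph{short}: it has $b_i-1$ colored vertices and none has color $c$.

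Erasing $c$ from our coloring gives an admissible coloring, and every admissible coloring has a short clique. An admissible coloring is \emph{optimal} if it has as few short cliques as possible and, subject to that, as few vertices of color $c$ as possible.

Take an optimal coloring and an uncolored vertex $x$ in a short clique $K_i$. If $x\notin S_i$, then by (b) some color $a\ne c$ appears on no external neighbor and no predecessor of $x$. By optimality $a$ is used on $K_i$. Move $a$ to $x$. The coloring stays optimal, and the newly uncolored vertex is later in the order or lies in $S_i$. Repeating, we may assume $x\in S_i$. From now on we consider only optimal colorings in which this $x$ is uncolored and its clique is short.

Let $z$ have color $c$. Let $B(z)$ be the set of neighbors of $z$ that are uncolored or share their color with another neighbor of $z$. By optimality $z$ sees all $q-1$ other colors, so at least $2(q-1)-d_H(z)$ colors appear exactly once around $z$. Hence
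\begin{equation}\label{Bz}
|B(z)|\le2(d_H(z)+1-q).
\end{equation}
For a vertex $u$, let $Y(u)$ be the set of vertices $z$ of color $c$ with $u\in B(z)$. A \emph{chain} is a sequence $u_1=x,u_2,\ldots,u_m$ such that $Y(u_j)\ne\emptyset$ for $j<m$ and, writing $Y_{<j}=\bigcup_{l<j}Y(u_l)$, for each $j\ge2$:
\begin{enumerate}
\item[(i)] $u_j\in S_i$ for some $i$ such that $K_i$ meets $Y_{<j}$;
\item[(ii)] $u_j\notin B(z)$ for all $z\in Y_{<j}$;
\item[(iii)] $u_j$ is not an external neighbor of any of $u_1,\ldots,u_{j-1}$.
\end{enumerate}
By (ii) the sets $Y(u_j)$ are disjoint, so chains have bounded length. The clique of $x$ has no vertex of color $c$, and for $j\ge2$ the only such vertex in the clique of $u_j$ lies in $Y_{<j}$. So $Y(u_j)$ consists of external neighbors of $u_j$. By (i)--(iii), each $u_j$ with $j\ge2$ therefore has a color other than $c$.

Choose the coloring and the chain to minimize $(|Y(u_1)|,\ldots,|Y(u_m)|,\infty)$ lexicographically. Suppose $Y(u_m)\neq\emptyset$. Put $Y=Y_{<m+1}$, and let $U$ be the union of the $S_i$ for which $K_i$ meets $Y$. The vertices of $Y$ lie in different sets $S_i$ and $|Y|\ge m$. So (a) and \eqref{Bz} give
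\[|U|\ge me+\sum_{z\in Y}|B(z)|.\]
The vertices $u_1,\ldots,u_m$ have at most $me$ external neighbors, and some $B(z)$ with $z\in Y$ contains $x\notin U$. Thus a vertex of $U$ extends the chain, contrary to its choice.

So $Y(u_m)=\emptyset$. If $m=1$, we can give $x$ color $c$, contradicting optimality. Otherwise $u_m$ has a color $a\ne c$, and each of its neighbors of color $c$ has no other neighbor of color $a$. Give these neighbors color $a$ and give $u_m$ color $c$. The new coloring is admissible and has the same short cliques. By optimality $u_m$ had just one neighbor $z$ of color $c$, namely the one in its own clique. Say $z\in Y(u_l)$, where $l<m$.

No other vertex $z'$ of color $c$ is adjacent to $z$ or $u_m$, so $B(z')$ is unchanged. Since $z\notin Y_{<l}$, none of $u_1,\ldots,u_l$ is in the clique of $u_m$, and so by (iii) none is adjacent to $u_m$. Hence $u_1,\ldots,u_l$ is a chain for the new coloring in which $Y(u_l)$ has lost $z$ and the earlier sets are unchanged. This contradicts our choice.
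\end{proof}

We apply the lemma as follows. Suppose $V(G)$ is partitioned into sets $D_i$, and each $D_i$ is partitioned into independent sets. The \emph{quotient} $H$ has these independent sets as its vertices, two being adjacent if they lie in the same $D_i$ or $G$ has an edge between them. Each $D_i$ becomes a clique $K_i$, and a coloring of $H$ gives a coloring of $G$.

\section{Graphs covered by big cliques}\label{CliqueSection}

\begin{thm}\label{Clique}
Let $k\ge0$ and let $G$ have maximum degree at most $\Delta$ and $\omega(G)\le\Delta-2k$. If every vertex is in a clique on more than $\frac12\Delta+k+1$ vertices, then $G$ is $(\Delta-k)$-colorable.
\end{thm}

\subsection{The decomposition}
Let $G$ be as in the theorem. Let $t$ be the least integer above $\frac12\Delta+k+1$ and put $e=p-t$. Then
\begin{equation}\label{te}
t\ge e+2\kappa\qquad\text{and}\qquad q=t+e-\kappa\ge2e+\kappa.
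\end{equation}
Call a clique \emph{big} if it has at least $t$ vertices. Two big cliques that meet lie in one closed neighborhood, so they share at least $2t-p\ge2\kappa$ vertices. A \emph{cluster} is the union of the cliques in one component of the intersection graph of the big cliques. The clusters partition $V(G)$, and each vertex has at most $e$ neighbors outside its cluster. A cluster $D$ is \emph{removable} if every partial $q$-coloring of $G-D$ extends to $D$.

Fix a cluster $D$ that is not removable and a maximum clique $C$ of $G[D]$. Put $\delta=|C|-t$ and $\lambda=\min\{\kappa,\delta\}$. Each vertex of $C$ has at most $e-\delta$ neighbors outside $D$. From $|C|\le\Delta-2k$ we get $e\ge2\kappa+\delta-1$, and so
\begin{equation}\label{tbig}
t\ge4\kappa+\delta-1.
\end{equation}

\begin{lem}\label{Close}
Every big clique in $D$ has at most $k$ vertices outside $C$.
\end{lem}
\begin{proof}
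Suppose a big clique $Q$ meets $C$ and $|Q-C|\ge\kappa$. Since $C$ is maximum, each $Z\subseteq Q-C$ has at least $|Z|$ vertices of $C-Q$ not joined to it. Hall's theorem gives $\kappa$ disjoint pairs between $Q-C$ and $C-Q$. Given a partial coloring of $G-D$, we can by \eqref{te} make these pairs monochromatic with distinct colors.

List the big cliques of $D$ as $Q_1=C,Q_2,\ldots$ so that each after the first meets an earlier one. Taking $j\ge2$ in decreasing order, color the remaining vertices of $Q_j-\bigcup_{i<j}Q_i$. The greedy rule allows this, because $Q_j$ shares $2\kappa$ vertices with an earlier clique and at most $\kappa$ of these are in the pairs. Then color the rest of $C$, ending with $\kappa$ vertices of $C\cap Q$, which are joined to all the pairs. Thus $D$ is removable, a contradiction.

So the lemma holds for big cliques meeting $C$. A big clique that meets one of these shares more than $k$ vertices with it, and so also meets $C$. Hence all big cliques in $D$ meet $C$.
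\end{proof}

\begin{lem}\label{Pairs}
There is a maximal antimatching $M$ in $D$ such that, if $W$ is the set of vertices of $C$ in no pair of $M$, then:
\begin{enumerate}
\item $|M|<\kappa+\lambda$, and fewer than $\kappa$ pairs of $M$ are disjoint from $C$;
\item $|W|>2\kappa+\lambda$;
\item each pair of $M$ contains a vertex joined to $W$, and all but at most $\delta$ vertices of $W$ are joined to the pair;
\item $|D|-|M|\le q$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $m=\kappa+\lambda$. Start with $E=C$ and add the big cliques of $D$ to $E$ one at a time. Stop when $E=D$ or there are $m$ disjoint pairs between $C$ and $E-C$. Let $M_0$ be a maximum antimatching between $C$ and $E-C$, and let $W$ be the set of vertices of $C$ that it misses. Lemma \ref{Close} gives $|M_0|\le m-1+k$, so by \eqref{tbig}
\begin{equation}\label{Wbig}
|W|\ge2\kappa+2\delta-\lambda+1.
\end{equation}
Extend $M_0$ to a maximal antimatching $M$ in $E$. The new pairs are disjoint from $C$. In particular, item 2 holds.

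In the bipartite graph of nonedges between $C$ and $E-C$, let $C_1\subseteq C$ and $X\subseteq E-C$ be the sets of vertices reachable from $W$ by $M_0$-alternating paths. Since $M_0$ is maximum, it matches $X$ onto $C_1-W$. Each vertex of $C_1$ is adjacent to every other vertex of $E-X$.

Let $x\in X$ have $f$ nonneighbors in $W$, and take a big clique $Q\subseteq E$ containing $x$. As $(Q-X)\cup C_1$ is a clique, $Q$ has at most $|C|-|C_1|$ vertices outside $X\cup C_1$. As $Q$ meets each pair at most once, it has at most $|C_1|-f$ vertices in $X\cup C_1$. So $t\le|C|-f$, that is, $f\le\delta$. Each pair of $M$ has at most one vertex in $X$, and item 3 follows.

Suppose item 1 fails, and take a partial coloring of $G-D$. If $|M-M_0|\ge\kappa$, make $\kappa$ pairs of $M-M_0$ monochromatic with distinct colors; all of $W$ is joined to them. Otherwise do the same for $m$ pairs of $M$, starting with those of $M-M_0$. This is possible because a pair of $M_0$ has at most $2e-\delta\le q-m$ neighbors outside $D$. The number of vertices of $W$ that fail to be joined to more than $\lambda$ of these $m$ pairs is at most
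\[\frac{m\delta}{\lambda+1}\le\kappa+2\delta-\lambda,\]
as one checks separately for $\lambda=\delta$ and $\lambda=\kappa$. So in both cases, by \eqref{Wbig}, some $\kappa$ vertices of $W$ are each joined to $\kappa$ monochromatic pairs. By Lemma \ref{Close} and \eqref{tbig}, each vertex of $D-C$ has at least $t-k-m\ge\kappa$ uncolored neighbors in $C$. Color the rest of $D-C$ and then the rest of $C$, ending with those $\kappa$ vertices. Thus $D$ is removable, a contradiction. This proves item 1, and it follows that $E=D$.

The vertices of $D$ missed by $M$ form a clique together with $C_1$, so $|D|-2|M|+|X|\le\Delta-2k$. A vertex of $W$ is adjacent to the rest of $D-X$, so $|D|-|X|\le\Delta+1$. Adding gives $2(|D|-|M|)\le2q+1$, which is item 4.
\end{proof}

\subsection{Applying the recoloring lemma}

\begin{proof}[Proof of Theorem \ref{Clique}]
It suffices to color the union of the clusters that are not removable. Partition each such cluster $D$ into the pairs of $M$ from Lemma \ref{Pairs} and single vertices. Let $H$ be the quotient and let $K$ be the clique coming from $D$. Then $|K|\le q$. We find a set $S\subseteq K$ satisfying (a) and (b) of Lemma \ref{Key}.

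Put $\nu=|M|$ and let $W_j$ be the set of vertices of $W$ joined to at least $j$ pairs of $M$. At least $|W|-\delta\ge t-\nu$ vertices of $W$ are joined to each pair. If $\nu\geq1$, then
\[\sum_{j=1}^{\nu}\left(|W_j|+2j\right)\ge\nu(t-\nu)+\nu(\nu+1)>\nu t.\]
If $\nu=0$, then $|W_0|\ge t$. So there is $0\le j\le\nu$ with $|W_j|\ge t-2j$. Put $S=W_j$.

In $G$, a vertex of $W$ is adjacent to all other unpaired vertices of $D$ and has a neighbor in each pair. So it has degree at most $\Delta$ in $H$, and each $v\in S$ has $d_H(v)\le\Delta-j$. Now \eqref{te} gives (a):
\[e+2(d_H(v)+1-q)\le e+2\kappa-2j\le t-2j\le|S|.\]

For (b), order $K-S$ in the following four groups. In each we bound the number of external neighbors plus predecessors.
\begin{itemize}
\item Pairs disjoint from $C$. The number is at most $2e+\kappa-2\le q-2$.
\item The other pairs. The number is at most $(2e-\delta)+(\kappa+\lambda-2)\le q-2$.
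\item Unpaired vertices outside $C$. These have degree at most $\Delta+\nu$ in $H$, since the unpaired vertices form a clique in $G$. The number is at most $\Delta+\nu-|W|\le q-2$.
\item The vertices of $W-S$. By \eqref{tbig} and $2\lambda\le\kappa+\delta$ we have $|S|\ge t-2\nu\ge\kappa+1$. The number is at most $\Delta-|S|\le q-2$.
\end{itemize}
Lemma \ref{Key} now colors $H$.
\end{proof}

\begin{cor}\label{TwoThirds}
A graph in which every vertex is in a clique on more than $\frac23(\Delta+1)$ vertices satisfies $\chi\le\frac12(\Delta+1+\omega)$.
\end{cor}
\begin{proof}
We may assume $\omega\le\Delta$. Put $k=\floor{(\Delta-\omega)/2}$. Every vertex is in a clique on at least $\frac23\Delta+1$ vertices, so $k\le\frac16\Delta-\frac12$ and $\frac12\Delta+k+1<\frac23\Delta+1$. Apply Theorem \ref{Clique}.
\end{proof}

\section{Half-dense neighborhoods}
In a critical graph, a half-dense neighborhood must contain a big clique. The two list coloring lemmas that show this are proved in Section \ref{ListSection}. For a vertex set $B$, let $\size{\overline B}$ be the number of pairs in $B$.

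\begin{thm}\label{Half}
Let $k\ge0$ and let $G$ have maximum degree $\Delta$ and $\omega(G)\le\Delta-2k$. If $d(G_v)\ge\frac12\Delta+11(k+1)$ for every vertex $v$, then $G$ is $(\Delta-k)$-colorable.
\end{thm}
\begin{proof}
Suppose not, and let $G'$ be a minimal induced subgraph that is not $q$-colorable. By Theorem \ref{Clique}, some closed neighborhood $B=N_{G'}[v]$ has clique number $w<\frac12p+\kappa$. Since $G'$ has minimum degree at least $q$, we have $p-k\le|B|\le p$. The complement of $G_v$ has average degree less than $\frac12p-11\kappa$. Hence $p>22\kappa$ and
\begin{equation}\label{few}
\size{\overline B}<\tfrac14p^2-\tfrac{11}2\kappa p.
\end{equation}
If $w\le8\kappa$, then Lemma \ref{Density} gives $\size{\overline B}\ge\frac14(p-\kappa)^2-16\kappa^2-\kappa p$, contradicting \eqref{few}.

So $w>8\kappa$. Put $s=p-5\kappa$ and $r=s-w$, and note that $r>2\kappa$. Take $A$ and $R$ from Lemma \ref{Exits}, and choose $R'\subseteq R$ with $|R'|=r$. The number of pairs between $A$ and $R'$ is at least
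\[|A|(r-2\kappa)-2\kappa r\ge wr-2\kappa w-3\kappa r.\]
If $r\ge w$, we add the pairs that Lemma \ref{Density} finds inside $R'$ and get
\begin{align*}
\size{\overline B}&\ge wr+\tfrac14(r^2-w^2)-2\kappa w-4\kappa r\\
&=\tfrac14s^2-3\kappa s+(r-w)(\tfrac12w-\kappa)\ \ge\ \tfrac14s^2-3\kappa s.
\end{align*}
If $r<w$, then $w-r<7\kappa$, and so $\size{\overline B}\ge wr-3\kappa s\ge\frac14s^2-3\kappa s-\frac{49}4\kappa^2$. Both cases contradict \eqref{few}, since
\[\tfrac14s^2-3\kappa s=\tfrac14p^2-\tfrac{11}2\kappa p+\tfrac{85}4\kappa^2.\qedhere\]
\end{proof}

\section{Dense neighborhoods for every $k$}\label{AllKSection}
When $k$ is near $\Delta/2$, a dense neighborhood need not contain a big clique. We therefore build the clusters from the neighborhoods themselves.

\subsection{The decomposition}

\begin{lem}\label{Decomp}
Suppose $G$ has maximum degree $\Delta\ge1$ and $d(G_v)\ge\frac78\Delta$ for every $v$. Then $V(G)$ has a partition such that, if a vertex has $e$ neighbors outside its part and $f$ nonneighbors inside it, then $e<\frac2{25}p$ and $f\le\frac16(p-5e)$.
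\end{lem}
\begin{proof}
Put $c(u,v)=|N[u]\cap N[v]|$ and $g_v=p-|N[v]|$. Let $m_v$ be the number of ordered pairs of distinct nonadjacent vertices in $N[v]$. The average of $c(u,v)$ over $u\in N[v]$ is at least $d(G_v)+2\ge\frac78p$. Hence $g_v\le\frac18p$ and
\begin{equation}\label{avg}
\sum_{u\in N[v]}(p-c(u,v))\le\tfrac18p^2,\qquad m_v\le\tfrac18p^2-pg_v.
\end{equation}

Take any vertices $u,v$, and put $c=c(u,v)$ and $g=g_u+g_v\le\frac14p$. Each vertex of $N[u]\cap N[v]$ has at least $p-c-g$ nonneighbors in $N[u]\cup N[v]$. Each such incidence accounts for two units of $m_u+m_v$, so $m_u+m_v\ge2c(p-c-g)$. With \eqref{avg} this gives
\[2c(p-c)\le\tfrac14p^2+(2c-p)g.\]
If $c\le\frac12p$, then $c(p-c)\le\frac18p^2$ and so $c<\frac3{20}p$. If $c>\frac12p$, the right side is at most $\frac12cp$ and so $c\ge\frac34p$. Since $c(u,w)\ge c(u,v)+c(v,w)-p$, the relation $c(u,v)\ge\frac34p$ is an equivalence relation. Take its classes as the parts.

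Let $v$ lie in the part $D$, with $e$ and $f$ as in the statement. Each neighbor outside $D$ contributes more than $\frac{17}{20}p$ to the sum in \eqref{avg}, so $e<\frac12p$. Counting the ordered pairs that involve these neighbors gives $m_v\ge2e(\frac{17}{20}p-g_v)-e^2$. By \eqref{avg} we get $\frac{17}{10}pe-e^2\le\frac18p^2$, and so $e<\frac2{25}p$.

Each vertex of $D-N[v]$ has at least $\frac34p-e$ neighbors in $N[v]\cap D$, and each $u\in N[v]$ has at most $p-c(u,v)$ neighbors outside $N[v]$. Therefore
\[f\left(\tfrac34p-e\right)\le\tfrac18p^2-\tfrac{17}{20}pe\le\tfrac16(p-5e)\left(\tfrac34p-e\right).\qedhere\]
\end{proof}

Next we color a single part using small color classes. Matchings in the complement were used for Reed's conjecture in \cite{reed} and \cite{note}. Here we also need some triangles.

\begin{lem}\label{Local}
Let $J$ be a graph on $n$ vertices with maximum degree at most $\Delta$ and $\omega(J)\le\Delta-2k$, in which each vertex has at most $\frac15p$ nonneighbors. Put $s=\max\{0,n-p\}$. Then one of the following holds:
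\begin{itemize}
\item $V(J)$ has a partition into at most $q$ independent sets of size at most three, at most $s$ of which have size three;
\item $J$ is $\Delta$-regular, $n=2q+1$ and $\alpha(J)\le2$.
\end{itemize}
\end{lem}
\begin{proof}
Let $F$ be the complement of $J$ and put $w=\Delta-2k$, so that $p+w=2q+1$. Then $\alpha(F)\le w$, and all degrees in $F$ lie between $s$ and $\frac15p$. Choose $j\le s$ disjoint triangles in $F$, with $j$ as large as possible, and let $F'$ be the graph left after deleting them. Suppose a maximum matching of $F'$ misses $u$ vertices. The triangles, the matching and the missed vertices partition $V(J)$ into $\frac12(n-j+u)$ independent sets. So the first outcome holds if
\begin{equation}\label{goal}
u\le w-s+j.
\end{equation}

By the Tutte--Berge formula there is $A\subseteq V(F')$ such that $F'-A$ has $u+|A|$ odd components. Thus $u+|A|\le w$, and we may assume $|A|<s-j$. Then $j<s$, so $F'$ is triangle-free and $n=p+s$. Also $F'-A$ has more than $p-2j>\frac35p$ vertices.

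Let $y$ be a vertex of $F'-A$ with $h$ neighbors in the chosen triangles. Its neighbors in $F'-A$ form an independent set of size at least $s-h-|A|$. Adding a vertex from each other component of $F'-A$ gives
\begin{equation}\label{TB}
w\ge(s-h-|A|)+(u+|A|-1)=s-h+u-1.
\end{equation}
At most $\frac35jp$ edges leave the triangles. So if $j\ge1$ we can choose $y$ with $h\le j-1$, and \eqref{goal} follows.

Suppose that $j=0$ and \eqref{goal} fails. Then equality holds in \eqref{TB}, so every component of $F-A$ not containing $y$ is complete and has odd order. Such a component has minimum degree at least $s-|A|\ge1$, and so would contain a triangle. Hence there is none, and $u+|A|=1$. It follows that $w=s+u-1\le s$. Neighborhoods in $F$ are independent, so $F$ is $w$-regular and $s=w$. This is the second outcome.
\end{proof}

\subsection{Applying the recoloring lemma}

\begin{thm}\label{AllK}
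Let $k\ge0$ and let $G$ have maximum degree $\Delta$ and $\omega(G)\le\Delta-2k$. Suppose $d(G_v)\ge\frac78\Delta$ for every vertex $v$. Then $G$ is $(\Delta-k)$-colorable if and only if no component of $G$ has both $2(\Delta-k)+1$ vertices and independence number at most two.
\end{thm}
\begin{proof}
Such a component is clearly not $q$-colorable. Suppose there is none, and note that $q\ge\frac12p$. Take the partition from Lemma \ref{Decomp} and apply Lemma \ref{Local} to each part $D$. In the second outcome $G[D]$ would be $\Delta$-regular on fewer than $2p$ vertices, and so would be an excluded component. Hence the first outcome holds for every part. Let $H$ be the quotient, let $K$ be the clique coming from $D$, and let $S\subseteq K$ consist of the sets of size at most two.

Let $e_D$ be the largest number of neighbors that a vertex of $D$ has outside $D$, and let $e^*<\frac2{25}p$ be the largest $e_D$. Put $T=|K-S|$. By Lemma \ref{Decomp} we have $|D|\le p-e_D+\frac16(p-5e_D)$, so $T\le\max\{0,\frac16(p-11e_D)\}$. Since $\frac12p>6e^*$ and $\frac13p>\frac{25}6e^*$, we get
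\[q-T>2e^*+4e_D.\]

We apply Lemma \ref{Key} with $e=2e^*$. Each $v\in S$ has at most $2e_D$ external neighbors. As $|K|\le q$,
\[2e^*+2(d_H(v)+1-q)\le2e^*+4e_D+2(|K|-q)\le|K|-T=|S|,\]
which is (a). A vertex of $K-S$ has at most $3e_D$ external neighbors and at most $T-1$ predecessors. Since $3e_D+T<q$, we have (b).
\end{proof}

\subsection{The exceptions}
Let $F$ be the complement of an exceptional component in Theorem \ref{AllK}, and put $w=\Delta-2k$. Then $F$ is triangle-free, has $2w+2k+1$ vertices, and has minimum degree at least $w\ge\alpha(F)$. So $F$ is $w$-regular and $\alpha(F)=w$. Being regular of odd order, $F$ is not bipartite. Andr\'asfai, Erd\H{o}s and S\'os \cite{aes} showed that a triangle-free graph on $n$ vertices with minimum degree above $\frac25n$ is bipartite. Hence $w\le4k+2$, that is, $\Delta\le6k+2$.

\begin{cor}\label{ReedCor}
Reed's conjecture holds for every graph $G$ with $d(G_v)\ge\frac78\Delta(G)$ for each vertex $v$.
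\end{cor}
\begin{proof}
Define $k$ by $\Delta-k=\ceil{\frac12(\Delta+1+\omega)}$. If $k=-1$, color greedily. Otherwise Theorem \ref{AllK} applies, and there is no exceptional component because $\omega<\Delta-2k$.
\end{proof}

Triangle-free graphs whose degree equals their independence number were studied by Sidorenko \cite{sidorenko} and Brandt \cite{brandt}, and the use of Mycielski's construction below follows Brandt. We need sparse examples of odd order.

\begin{thm}\label{Dependence}
There is $c>0$ such that, for all $k\ge2$, every graph with $\omega\le\Delta-2k$ and $d(G_v)\ge\bigl(1-c\sqrt{(\log k)/k}\bigr)\Delta$ for each $v$ is $(\Delta-k)$-colorable. For infinitely many $k$ this is false with $(1-k^{-1/25})\Delta$ as the bound.
\end{thm}
\begin{proof}
For small $c$, Theorem \ref{AllK} applies, so suppose there is an exceptional component. With $F$ and $w$ as above, the nonneighbors in $F$ of a vertex $v$ span $\size{F}-w^2=\frac12w(2k+1)$ edges of $F$. Hence
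\[1-\frac{d(G_v)}{\Delta}>\frac{w(2k+1)}{\Delta^2}\ge\frac{w}{3(6k+2)}.\]
A triangle-free graph on $n$ vertices has independence number $\Omega(\sqrt{n\log n})$ \cite{aks}. So $w=\Omega(\sqrt{k\log k})$, which is a contradiction for small $c$.

For the second statement, let $j$ be a power of two. Let $F_0$ be the graph on $\{0,1\}^{3j+1}$ in which two vectors are adjacent if their Hamming distance exceeds $2j$. The three distances among three vectors sum to at most $6j+2$, so $F_0$ is triangle-free. It has $n=2^{3j+1}$ vertices and is regular of degree $r=\sum_{i\le j}\binom{3j+1}{i}$, and the entropy bound gives $r\le n^{0.919}$. Also $r\equiv\binom{3j}{j}\equiv1\pmod 2$. By Kleitman's theorem \cite{kleitman}, a subset of this cube with diameter at most $2j$ has at most $r$ elements, so $\alpha(F_0)=r$.

If $I$ is independent in $F_0$, then so is $I\cup(N(v)-N[I])$ for each $v$, and hence $|N(v)\cap N[I]|\ge|I|$. Summing over $v$ gives
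\begin{equation}\label{expand}
r|N(I)|\ge(n-r)|I|.
\end{equation}

The Mycielskian of $F_0$ adds, for each vertex $v$, a vertex $v'$ adjacent to $N(v)$, and then a vertex $z$ adjacent to all the $v'$. Form $F$ from it by replacing each $v$ by $n-r$ independent copies, each $v'$ by $r$ copies, and $z$ by $r^2$ copies. Then $F$ is triangle-free and $nr$-regular, and has odd order $n^2+r^2$. An independent set containing a copy of $z$ has at most $r^2+(n-r)r=nr$ vertices. Any other has at most $(n-r)|I|+r(n-|N(I)|)$ vertices for some independent $I$ in $F_0$, and this is at most $nr$ by \eqref{expand}.

The complement $G$ of $F$ has $\omega=nr=\Delta-2k$, where $k=\frac12((n-r)^2-1)<n^2$. It has $2(\Delta-k)+1$ vertices and independence number two, so it is not $(\Delta-k)$-colorable. Finally, $d(G_v)\ge\Delta-1-nr=(1-O(n^{-0.081}))\Delta$, which exceeds $(1-k^{-1/25})\Delta$ for large $j$.
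\end{proof}

All the obstructions in this paper have $\Delta\le6k+2$. We leave the following open. The answer is yes for $k=0$ by Brooks' theorem, and for $k=1$ by \cite{wang}.

\begin{problem}
Is every graph with $\Delta\ge6k+3$ and $\omega\le\Delta-2k$ colorable with $\Delta-k$ colors?
\end{problem}

\section{List coloring lemmas}\label{ListSection}
In this section $G$ has maximum degree at most $q+k$ and is not $q$-colorable, while all its proper induced subgraphs are. The first lemma is a case of a density lemma of Kelly and Postle \cite{kp}, which builds on work of Delcourt and Postle \cite{dp}. We include the short proof.

\begin{lem}\label{Density}
If $B\subseteq V(G)$ has $n$ vertices and clique number at most $w$, then $\size{\overline B}\ge\frac14(n^2-w^2)-\kappa n$.
\end{lem}
\begin{proof}
A maximal antimatching in $B$ has at least $\frac12(n-w)$ pairs. So it suffices to show that $\size{\overline B}\ge m(n-m)-\kappa n$ whenever $B$ has an antimatching of size $m$. We use induction on $n$, the case $n=0$ being trivial. Color $G-B$. A vertex with $f$ nonneighbors in $B$ is left with a list of at least $n-f-\kappa$ colors.

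Suppose that each paired vertex has at least $m$ colors, that the list sizes in each pair sum to at least $n$, and that each unpaired vertex has at least $n-m$ colors. If a pair has a common color, use it on the pair and delete it from all lists. This preserves the three conditions, with $n-2$ and $m-1$ in place of $n$ and $m$. Once no pair has a common color, Hall's theorem gives the remaining vertices distinct colors. This colors $G$, which is impossible.

So some paired vertex has more than $n-m-\kappa$ nonneighbors in $B$, or some pair meets at least $n-2\kappa$ nonedges of $B$, or some unpaired vertex has more than $m-\kappa$ nonneighbors in $B$. Delete that vertex or pair. The claimed bound drops by $n-m-\kappa$, by $n-1-2\kappa$, or by $m-\kappa$ respectively, and induction applies.
\end{proof}

The second lemma says that a maximum clique is nearly cut off from the rest of $B$.

\begin{lem}\label{Exits}
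Let $B\subseteq V(G)$ have clique number $w\ge8k+2$. There are disjoint $A,R\subseteq B$ with $|A|\ge w-k$ and $|R|\ge|B|-w-4k$ such that, for each $R'\subseteq R$, there are at most $2k|A|+(2k+1)|R'|$ edges between $A$ and $R'$.
\end{lem}
\begin{proof}
Let $Q$ be a maximum clique of $B$, pick $x\in Q$, and let $\pi$ be a $q$-coloring of $G-x$. For $z\in Q$, let $L(z)$ be the set of colors not on its neighbors outside $Q$; then $|L(z)|\ge w-1-k$. By Hall's theorem there is a minimal $A\subseteq Q$ for which $P=\bigcup_{z\in A}L(z)$ has fewer than $|A|$ colors. Then $|P|=|A|-1$, and $A-z$ is $L$-colorable for each $z\in A$. Also $|A|\ge w-k$, and $|P-L(z)|\le k$ for each $z\in A$. We must have $x\in A$, so $\pi$ uses all of $P$ on $A-x$ and none of it on $Q-A$. Uncolor $A$. The colors now available at $z\in A$ are exactly those of $L(z)$.

Call a neighbor $y\notin A$ of $z\in A$ an \emph{exit} of $z$ if $\pi(y)\notin P$ and no other neighbor of $z$ has color $\pi(y)$. The vertex $z$ has at most $q+k-|P|$ neighbors outside $A$, and all $q-|P|$ colors outside $P$ appear on them. So all but at most $2k$ of these neighbors are exits of $z$.

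Let $y$ be an exit of $z$, and let $L(y)$ be the set of colors other than $\pi(y)$ available at $y$. Then $|L(y)|\ge|N(y)\cap A|-k-1$. Recoloring $y$ frees $\pi(y)$ for $z$, and $A-z$ can be colored from $P$. Hence $L(y)\subseteq P$.

Let $T$ be a minimal nonempty subset of $A-z$ whose lists contain only $|T|$ colors in all; the set $A-z$ itself has this property. Then $|T|\ge|P|-k=|A-z|-k$. By the minimality of $T$ and Hall's theorem, for any $z'\in T$ and $a\in L(z')$ there is an $L$-coloring of $T$ giving $z'$ color $a$. This extends to $A-z$, because an $L$-coloring of $A-z$ uses the colors in the lists of $T$ only on $T$. If $z'$ is not adjacent to $y$ and $a\in L(y)$, then giving $a$ to $y$ and $\pi(y)$ to $z$ colors $G$. So either $y$ is joined to $T$, or $L(y)\subseteq P-L(z')$ for some $z'\in T$. Thus every exit has at most $k$ nonneighbors in $A$ or at most $2k+1$ neighbors in $A$.

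Let $Y$ be the set of exits in $B$ with at most $k$ nonneighbors in $A$, and put $R=B-A-Y$. The bound on the number of edges follows. It remains to show that $|A\cup Y|\le w+4k$.

If not, then $A\cup Y$ contains $2k+1$ disjoint pairs. Each list on $A\cup Y$ misses at most $2k$ colors of $P$, and $|P|\ge7k+1$. So we can make these pairs monochromatic with distinct colors from their lists. At least $5k+1$ vertices of $A$ remain uncolored. There are at most $2k(2k+1)$ nonedges between them and the pairs, so at most $4k$ of them fail to be joined to more than $k$ of the pairs. Hence $\kappa$ of them are each joined to $\kappa$ pairs. Coloring the rest of $A$ greedily with these vertices last colors $G$, a contradiction.
\end{proof}

\end{document}
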